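\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\baselineskip=16pt

\title{The Horizon Energy of a Black Hole\\ of Any Spin and Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the quasi-local energy of a black hole horizon using the variational form of the Brown-York expression, which requires no embedding in flat space. For a horizon of spherical topology and area $A$, the energy is at least twice the irreducible mass whenever the Gauss curvature exceeds $-12\pi/A$, with equality only for a round horizon. This covers every Kerr-Newman black hole, including the rapidly rotating ones that have no convex reference surface. For this family we obtain an explicit excess of fourth order in the spin, so the equality asserted by the Horizon Mass Theorem fails at every nonzero rotation. For an arbitrary stable horizon of spherical topology, with no symmetry and no pointwise curvature condition, we prove that the energy exceeds half the irreducible mass.
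\end{abstract}

\section*{1. Quasi-local Energy}

Gravitational energy has no local density, and so the energy of a black hole must be assigned to a surface enclosing it. Let $\Sigma$ be a smooth two-sphere in a spatial slice, with metric $\gamma$, area $A$, Gauss curvature $K$ and mean curvature $H$. We set $G=c=1$, and $H=2$ on the unit sphere. When $K>0$, the Brown-York energy [1] is
\begin{equation}
E=\frac{1}{8\pi}\int_\Sigma (H_0-H)\,dA , \label{BY}
\end{equation}
where $H_0$ is the mean curvature of the convex surface in flat space isometric to $\Sigma$.

Martinez [2] found $E=2M_{irr}[1+O(a^4/M_{irr}^4)]$ at the horizon of a slowly rotating Kerr black hole. The Horizon Mass Theorem of Ha [3] asserts that $E=2M_{irr}$ exactly, at any charge and rotation. For a horizon with $K>0$, it is known that Minkowski's inequality $\int H_0\,dA\ge\sqrt{16\pi A}$ gives $E\ge 2M_{irr}$, with equality only for a round sphere [4]. This argument does not reach fast rotation. For $a>\sqrt3M/2$ the Kerr horizon has negative curvature at its poles [5], and the convex reference surface does not exist. That range has been explored by computations with references in Minkowski space [6] and hyperbolic space [7]. The Wang-Yau energy can diverge on approach to such a horizon [8].

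Mantoulidis and Miao [9] removed the need for an embedding. A {\em fill-in} of $\gamma$ is a compact connected three-manifold with scalar curvature $R\ge0$ whose boundary has metric $\gamma$ and mean curvature $H>0$. They define
\begin{equation}
\Lambda(\gamma)=\sup_{\text{fill-ins}}\frac{1}{8\pi}\int H\,dA ,\qquad
E=\Lambda(\gamma)-\frac{1}{8\pi}\int_\Sigma H\,dA , \label{MM}
\end{equation}
and show that $\Lambda<\infty$ for every metric on the sphere. By the theorem of Shi and Tam [10], Eq.(\ref{MM}) coincides with Eq.(\ref{BY}) when $K>0$. By construction, $\Lambda$ is the smallest reference term depending only on $\gamma$ that makes the energy of every fill-in nonnegative. A lower bound for $\Lambda$ therefore holds for every other reference term with this property.

Recent work has concentrated on upper bounds for $\Lambda$ [11]. In the other direction, $\Lambda$ is known to be positive when $-\Delta+K$ is a positive operator [9]. It is bounded below by twice the capacity of a horizon in an asymptotically flat exterior [12], and there is an intrinsic lower bound for positively curved metrics [13]. Minkowski's inequality has lately been extended to all mean-convex surfaces in flat space [14], but applying it still requires an embedding. To our knowledge, no lower bound by the irreducible mass has been proved for rapidly rotating horizons or for general stable horizons.

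\section*{2. Horizon Mass Inequality}

Our result replaces the equality of [3] by the following inequalities.

\medskip\noindent
{\bf Theorem.} Let the horizon section be a smooth two-sphere.
\begin{itemize}
\item[(a)] If $K>-12\pi/A$ everywhere, then
\begin{equation}
E_h\ge 2M_{irr},
\end{equation}
with equality if and only if the horizon is round.
\item[(b)] Every Kerr-Newman horizon, extremal or not, satisfies the hypothesis of (a). With $a=J/M$,
\begin{equation}
E_h\ge 2M_{irr}\sqrt{1+\frac{a^4}{480\,M_{irr}^4}} . \label{KN}
\end{equation}
\item[(c)] Every stable horizon satisfies
\begin{equation}
E_h>\frac{\sqrt2}{e}\,M_{irr}>\frac12\,M_{irr}.
\end{equation}
\end{itemize}

\noindent
The terms in the theorem have the following meanings.
\begin{enumerate}
\item The {\em irreducible mass} is $M_{irr}=\sqrt{A/16\pi}$ [15].
\item The {\em horizon energy} is $E_h=\Lambda(\gamma)$. The second term of $E$ in Eq.(\ref{MM}) vanishes on a minimal surface. It also vanishes on any marginally trapped surface when $H$ is replaced by the length of the mean curvature vector, as in [16].
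\item A horizon is {\em stable} if the lowest eigenvalue of $-\Delta+K$ is nonnegative. Under the dominant energy condition this holds for every stable marginally outer trapped sphere, and in particular for an outermost one [17]. The black hole need not be stationary.
\end{enumerate}
Each lower bound is proved by constructing a fill-in with large total mean curvature.

\section*{3. Spherical Black Hole}

The horizon of a Schwarzschild or Reissner-Nordstr\"om black hole is a round sphere of some radius $r_+$. For any round horizon Eq.(\ref{BY}) applies, with $H_0=2/r_+$. Hence
\begin{equation}
E_h=r_+=2M_{irr},
\end{equation}
in agreement with [1,3]. This gives equality in (a) for round horizons.

\section*{4. Distorted Black Hole}

By uniformization, $\gamma$ is $w^4$ times the metric of the unit sphere $S^2$, with $w>0$. Let $W$ be the harmonic extension of $w$ to the unit ball. The metric $W^4\delta$ on the ball has $R=0$ and induces $\gamma$ on the boundary. We call it the {\em conformal ball} of $\gamma$. Its boundary mean curvature is $H=w^{-3}(2w+4\partial_rW)$, so
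\begin{equation}
\int_\Sigma H\,dA=4\int_{\rm ball}|\nabla W|^2+2\int_{S^2}w^2
\ \ge\ \Big(16\pi\int_{S^2}w^4\Big)^{1/2}=16\pi M_{irr}. \label{trace}
\end{equation}
The inequality is the sharp trace inequality of Escobar and Beckner [18]. Equality holds only when $W$ is constant or a multiple of $|x-x_0|^{-1}$ with $|x_0|>1$, and then $\gamma$ is round.

The conformal ball is a fill-in only if $H>0$ at every point. This is the main difficulty, since $H$ depends nonlocally on $\gamma$.

\medskip\noindent
{\bf Lemma 1.} Suppose $K\ge-4k$ for a constant $k\ge0$, and define $s_0>0$ by $A=2\pi s_0^2+\pi ks_0^4$. Then the conformal ball has, at every boundary point,
\begin{equation}
H\ge\frac{2}{s_0}\,(1-ks_0^2). \label{point}
\end{equation}
In particular, $H>0$ if $4k<12\pi/A$, and $H\ge\sqrt{8\pi/A}$ if $K\ge0$.

\medskip\noindent
{\em Proof.} Fix $p\in\Sigma$. Map the ball by a M\"obius transformation to the half-space $\{(y,z):y\in\mathbb C,\ z>0\}$, sending $p$ to the origin. The metric becomes $U^4\delta$, where $U$ is harmonic and vanishes at infinity. Thus $U$ is the Poisson integral of its boundary value $u$. A further transformation $y\mapsto c_1y/(1+c_2y)$ arranges that $u=1+O(|y|^2)$. Then
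\[
H(p)=-4\,\partial_zU(0)=\frac2\pi\int\frac{1-u(y)}{|y|^3}\,d^2y .
\]
In the coordinate $\xi=1/y$ we have $\gamma=v^4|d\xi|^2$, where $v=u(1/\xi)/|\xi|$ is smooth and positive on $\mathbb C$. At infinity $v=|\xi|^{-1}+O(|\xi|^{-3})$. Let $\alpha(s)$ be the Euclidean area of $\{v>s\}$. Fubini's theorem gives
\begin{equation}
H(p)=\frac2\pi\int\Big(\frac1{|\xi|}-v\Big)d^2\xi
=\frac2\pi\int_0^\infty\Big(\frac{\pi}{s^2}-\alpha\Big)ds , \label{layer}
\end{equation}
and also $A=\int_0^\infty4s^3\alpha\,ds$. We claim that
\begin{equation}
\alpha(s)\le\frac{\pi}{s^2}+\pi k . \label{claim}
\end{equation}

We prove this by the classical level-set method of isoperimetric comparison [19]. The function $v$ has no critical points near infinity, so it can be made a Morse function by an arbitrarily $C^2$-small change on a compact set. Such a change alters $k$ arbitrarily little, and Eq.(\ref{claim}) passes to the limit by Fatou's lemma. We may therefore assume that $v$ is Morse.

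Let $B(s)$ be the $\gamma$-area of $\{v\le s\}$. For $0<s<\max v$, the functions $\alpha$ and $B$ are continuous, and they are smooth except at finitely many values. They satisfy $B'=-s^4\alpha'$. As $s\to0$, we have $\alpha\sim\pi/s^2$ and $B\sim\pi s^2$. From $Kv^4=-2\Delta\ln v$ and the Gauss-Bonnet theorem,
\[
\frac2s\oint_{v=s}|\nabla v|=\int_{v>s}K\,dA\le4\pi+4kB .
\]
The plane isoperimetric inequality and the Cauchy-Schwarz inequality then give
\[
4\pi\alpha\le\oint_{v=s}\frac1{|\nabla v|}\ \oint_{v=s}|\nabla v|\le-s\alpha'\,(2\pi+2kB).
\]
Hence $(s^4\alpha)'=4s^3\alpha-B'\le(1+2kB/\pi)B'$. Integrating from $s=0$, we obtain
\begin{equation}
s^4\alpha\le B\,(1+kB/\pi). \label{bol}
\end{equation}
It follows that
\[
\frac{d}{ds}\ln\frac{\alpha B}{1+kB/\pi}
=B'\Big[\frac1{B(1+kB/\pi)}-\frac1{s^4\alpha}\Big]\le0 .
\]
The argument of the logarithm tends to $\pi^2$ as $s\to0$, so $B(\alpha-\pi k)\le\pi^2$. If $\alpha\le\pi k$, Eq.(\ref{claim}) is immediate. Otherwise we insert this bound on $B$ in Eq.(\ref{bol}). The result is $s^4\le\pi^2/(\alpha-\pi k)^2$, which is Eq.(\ref{claim}).

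Now let $\alpha_*=\pi/s^2+\pi k$ for $s<s_0$, and $\alpha_*=0$ for $s\ge s_0$. By Eq.(\ref{claim}),
\[
(\alpha_*-\alpha)(1-s^3/s_0^3)\ge0\qquad\text{for all }s>0 .
\]
The definition of $s_0$ says that $\int s^3(\alpha_*-\alpha)\,ds=0$. Therefore $\int(\alpha_*-\alpha)\,ds\ge0$, and Eq.(\ref{layer}) yields
\[
H(p)\ge\frac2\pi\int_0^\infty\Big(\frac\pi{s^2}-\alpha_*\Big)ds=\frac2{s_0}-2ks_0 .
\]
Finally, $ks_0^2<1$ is equivalent to $kA<3\pi$, and $s_0^2=A/2\pi$ when $k=0$. $\Box$

\medskip
If $K>-12\pi/A$, compactness of $\Sigma$ allows us to take $4k<12\pi/A$. The conformal ball is then a fill-in. Eq.(\ref{trace}) gives $E_h\ge2M_{irr}$, with strict inequality unless $\gamma$ is round. This proves (a).

\section*{5. Rotating Black Hole}

For a Kerr-Newman black hole, $4M_{irr}^2=r_+^2+a^2$ and $|a|\le M\le r_+$. Choose the unit of length so that $2M_{irr}=1$. Then $A=4\pi$ and $b=a^2\le1/2$. With $x=\cos\theta$, the horizon metric is [5]
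\begin{equation}
\gamma=\frac{dx^2}{F}+F\,d\phi^2,\qquad F=\frac{1-x^2}{D},\qquad D=1-b(1-x^2).
\end{equation}
Here $F'=-2x/D^2$, and the curvature is $K=-F''/2=[4(1-b)-3D]/D^3$. Consequently
\begin{equation}
K+1\ge\frac{2-3D+D^3}{D^3}=\frac{(1-D)^2(2+D)}{D^3}\ge0 .
\end{equation}
Thus $K\ge-4\pi/A$, and (a) applies at every charge and spin.

To estimate the excess, put $z=\tanh({\rm artanh}\,x-bx)$. Then
\[
\gamma=w^4\Big[\frac{dz^2}{1-z^2}+(1-z^2)\,d\phi^2\Big],\qquad
w^4=\frac{F}{1-z^2}=\frac{dx}{dz}.
\]
The function $w$ is even. For $0\le x<1$, the mean value theorem gives $x-z\ge bx(1-x^2)$. Hence
\begin{equation}
-\frac{d}{dx}\ln w^4=\frac2F\Big(\frac{x}{D^2}-z\Big)\ge2bx\,\frac{1+D+D^2}{D}\ge6bx . \label{slope}
\end{equation}
So $w^4$ decreases from $1/(1-b)\le2$ at the equator to $e^{-2b}\ge1/e$ at the poles. In particular $0.77<w<1.19$.

Let $m$ and $V$ be the mean and variance of $w$ on the unit sphere. By Eq.(\ref{slope}), $|w(x_1)-w(x_2)|\ge\frac34e^{-1/4}b\,|x_1^2-x_2^2|$. The variance of $x^2$ on $[0,1]$ is $4/45$, and $dz\ge dx/2$. Therefore
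\begin{equation}
V\ge\frac12\cdot\frac9{16}\,e^{-1/2}b^2\cdot\frac4{45}\ge0.015\,b^2 .
\end{equation}
The mean of $w^4$ is $1$. By convexity $w^4\le4w-2.7$ on $[0.77,1.19]$, so $m\ge0.925$. Averaging the identity
\[
w^4=m^4+4m^3(w-m)+(w-m)^2\,[2m^2+(m+w)^2]
\]
gives $1\le m^4+V[2m^2+(m+1.19)^2]$.

Let $w_l$ be the spherical harmonic component of $w$ of degree $l$. The identity in Eq.(\ref{trace}) expresses $\frac1{8\pi}\int H\,dA$ as the sum over $l$ of $2l+1$ times the mean of $w_l^2$. Since $w_1=0$, we have $E_h\ge m^2+5V$. It follows that
\begin{equation}
E_h^2\ge m^4+10m^2V\ge1+V\,[8m^2-(m+1.19)^2]\ge1+2.3\,V\ge1+\frac{b^2}{30}.
\end{equation}
Restoring the unit of length, so that $b=a^2/4M_{irr}^2$, gives Eq.(\ref{KN}). This proves (b). By the expansion of Martinez [2], the fourth power of $a$ is the exact order of the excess at slow rotation.

\section*{6. Black Hole of Any Shape}

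A stable horizon can have arbitrarily negative curvature at fixed area [20], so Lemma 1 does not apply to it directly. We instead fill a smaller sphere with $K\ge0$ and join it to the horizon by a collar. The collar uses Bartnik's quasi-spherical equation [21] along an area-preserving path of the type introduced by Mantoulidis and Schoen [20]. These two tools were combined for positively curved spheres in [13,22]. What is new here is a universal bound on the length of the path, together with an estimate for $\ln H$ that uses only stability.

\medskip\noindent
{\bf Lemma 2.} If $\gamma$ is stable, there are a number $\tau<2$ and a smooth family of metrics $h_t$, $0\le t\le\tau$, with a common area form $d\mu$ of total area one, such that:
\begin{itemize}
\item[(i)] $h_0$ has $K\ge0$, and $h_\tau$ is isometric to $\gamma/A$;
\item[(ii)] there is a smooth family of functions $u_t>0$ with $(-\Delta+K)u_t\ge0$ in the metric $h_t$;
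\item[(iii)] $\int|\partial_th_t|^2d\mu\le2$ for all $t$, the norm being that of $h_t$.
\end{itemize}

\noindent
{\em Proof.} Let $e^\psi$ be the lowest eigenfunction of $-\Delta+K$, so that $K\ge\Delta\psi+|\nabla\psi|^2$. Set $\gamma_r=e^{2(1-r)\psi}\gamma$ for $0\le r\le1$. In the rest of the proof, curvature, derivatives, norms and averages $\langle\,\cdot\,\rangle$ refer to $\gamma_r$. The conformal transformation law gives
\begin{equation}
K\ge r\Delta\psi+|\nabla\psi|^2 . \label{Kr}
\end{equation}
Thus $\gamma_0$ has $K\ge0$, an observation that goes back to Fischer-Colbrie [23]. Moreover,
\begin{equation}
(-\Delta+K)e^{r\psi}\ge(1-r^2)|\nabla\psi|^2e^{r\psi}\ge0 . \label{super}
\end{equation}

Let $\zeta=\psi-\langle\psi\rangle$, and solve $\Delta f=\zeta$ with $\langle f\rangle=0$. Let $Q=\nabla^2f-\frac12\zeta\gamma_r$ be the trace-free Hessian. Let $\varphi_r$ be the flow of the $r$-dependent vector field $2\nabla f$, and put $h=\varphi_r^*\gamma_r/A_r$, where $A_r$ is the area of $\gamma_r$. Then
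\begin{equation}
\partial_rh=A_r^{-1}\varphi_r^*(-2\zeta\gamma_r+4\nabla^2f)=4A_r^{-1}\varphi_r^*Q . \label{dh}
\end{equation}
This is trace-free, so the area form of $h$ is fixed. Properties (i) and (ii) follow from Eqs.(\ref{Kr}) and (\ref{super}) for any smooth increasing change of parameter from $r$ to $t$.

It remains to estimate $Q$. Write $q=\nabla f\cdot\nabla\psi$, and define nonnegative numbers $V,S,P,T$ by
\[
V=\langle\zeta^2\rangle,\quad 2S^2=\langle|Q|^2\rangle,\quad
P^2=\langle|\nabla f|^2|\nabla\psi|^2\rangle,\quad T^2=\langle(q+V)^2\rangle .
\]
Integration by parts gives $\langle q\rangle=-V$. Hence $P^2\ge\langle q^2\rangle=V^2+T^2$. Since $\langle\zeta\rangle=0$, we also have $\langle\zeta q\rangle\le\sqrt V\,T$. The eigenvalues of $Q$ are $\pm|Q|/\sqrt2$, so $\langle Q(\nabla f,\nabla\psi)\rangle\le SP$. The integrated Bochner formula and Eq.(\ref{Kr}) now give
\begin{align}
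\frac V2-2S^2=\langle K|\nabla f|^2\rangle
&\ge P^2-2r\langle\nabla^2f(\nabla f,\nabla\psi)\rangle \nonumber\\
&\ge P^2-r\sqrt V\,T-2rSP .
\end{align}
Put $n=1-2r/3$, and use $2rSP\le\frac{2r}3P^2+\frac{3r}2S^2$. Maximizing first over $T$ and then over $V$, we find
\begin{align}
\Big(2-\frac{3r}2\Big)S^2&\le\frac V2-n(V^2+T^2)+r\sqrt V\,T \nonumber\\
&\le\frac{2n+r^2}{4n}\,V-nV^2\le\frac{(2n+r^2)^2}{64n^3}.
\end{align}
Since $2-3r/2\ge3n/2$, this gives a bound independent of the horizon:
\begin{equation}
S\le\sigma(r)\equiv\frac{2n+r^2}{4\sqrt6\,n^2}.
\end{equation}
Define $t$ by $dt=4\sigma\,dr$, with $t=0$ at $r=0$. By Eq.(\ref{dh}), $\int|\partial_th|^2d\mu=32S^2/(4\sigma)^2\le2$, which is (iii). The range of $t$ has length
\begin{equation}
\tau=4\int_0^1\sigma\,dr=\frac{1}{\sqrt6}\Big(9-\frac{15}4\ln3\Big)=1.992\ldots<2 .\qquad\Box
\end{equation}

\medskip
We now build the collar. On $[0,\tau]\times\Sigma$ consider the metric
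\begin{equation}
g=N^2dt^2+g_t,\qquad g_t=Ae^{t-\tau}h_t .
\end{equation}
The outer boundary is isometric to $\gamma$. The slices have mean curvature $H=1/N$, and their second fundamental form has squared norm $|II|^2=(\frac12+\frac14|\partial_th|^2)/N^2$. From here on $K$ and $\Delta$ refer to $g_t$. The Gauss equation and the variation formula for $H$ give
\[
R=2K-\frac2N(\Delta N+\partial_tH)-H^2-|II|^2 .
\]
Thus $R=0$ is equivalent to
\begin{equation}
\partial_tN=N^2(\Delta-K)N+\omega N,\qquad \omega=\frac34+\frac18|\partial_th|^2 . \label{qs}
\end{equation}
We choose the initial value of $N$ so that $H$ at $t=0$ equals the mean curvature of the conformal ball of $g_0$. This metric has $K\ge0$ and area $Ae^{-\tau}$. Lemma 1 therefore gives
\begin{equation}
H|_{t=0}\ge e^{\tau/2}\sqrt{8\pi/A}. \label{init}
\end{equation}

Eq.(\ref{qs}) has a smooth positive solution on all of $[0,\tau]$. Indeed, a small positive constant is a strict subsolution. By (ii), $Ce^{Lt}u_t$ is a strict supersolution for any $C>0$ once $L>\max(\omega-\partial_t\ln u_t)$. For large $C$, the maximum principle keeps the short-time solution between these barriers. The equation is then uniformly parabolic, and the Krylov-Safonov and Schauder estimates [24] continue the solution to $t=\tau$.

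Writing $N=u_t\chi$ and integrating by parts, we see from (ii) that
\[
\int N(-\Delta+K)N\,d\mu=\int\big[u_t^2|\nabla\chi|^2+\chi^2u_t(-\Delta+K)u_t\big]d\mu\ge0 .
\]
Together with Eq.(\ref{qs}) and (iii), this gives
\begin{equation}
\frac d{dt}\int\ln H\,d\mu=\int N(-\Delta+K)N\,d\mu-\int\omega\,d\mu\ge-1 .
\end{equation}
Jensen's inequality and Eq.(\ref{init}) then yield, on the outer boundary,
\begin{equation}
\int_\Sigma H\,dA\ge A\exp\Big(\int\ln H\,d\mu\Big)\ge e^{-\tau/2}\sqrt{8\pi A}.
\end{equation}

Attach the collar to the conformal ball of $g_0$. Both pieces have $R=0$, and their metrics and mean curvatures agree along the joint. We use a theorem of Mantoulidis, Miao and Tam [12, Sec.~3]. It states that $\frac1{8\pi}\int H\,dA\le\Lambda(\gamma)$ remains valid for a fill-in with a corner along a closed two-sided interior surface, provided the induced metrics agree there and the mean curvature does not increase on crossing outward. Therefore
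\begin{equation}
E_h\ge e^{-\tau/2}\sqrt{\frac{A}{8\pi}}=\sqrt2\,e^{-\tau/2}M_{irr}>\frac{\sqrt2}{e}\,M_{irr}.
\end{equation}
This proves (c) and completes the proof of the theorem.

The irreducible mass thus bounds the energy of every stable horizon of spherical topology from below. It gives no bound from above. A long thin spheroid of fixed area has arbitrarily large $\int H_0\,dA$, and it occurs as an apparent horizon by [20]. The factor $2$ in (a) is sharp, but the constants in (b) and (c) are not claimed to be. The best constant for all stable horizons lies between $\sqrt2/e$ and $2$, and we have not determined it.

\end{document}
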